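\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global regularity of wave maps: a short proof]{Global regularity of wave maps. A short proof for small critical Sobolev norm in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that wave maps from $\R^{1+n}$, $n\geq 5$, to a sphere are globally regular when the data is small in $\dot H^{n/2}$, together with the accompanying global Sobolev bounds. Earlier proofs construct one good frame, either by induction on frequency or by solving a non-linear elliptic equation. We use instead parallel transport along straight lines with direction $\omega$, and average the resulting estimates over $\omega$. A single pointwise bound on these frames is all that is needed.
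\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\geq 5$ and $m\geq 2$. Implicit constants depend only on $n$ and $m$ unless a subscript indicates otherwise. Greek indices run over $0,\dots,n$ and are raised with the metric $\operatorname{diag}(-1,1,\dots,1)$. The indices $a,l$ run over $1,\dots,n$, and repeated indices are summed. We write $\nabla$ for the spatial gradient, $\partial$ for the spacetime gradient, $\Box:=\partial^\alpha\partial_\alpha$, and $\dagger$ for the transpose.

A \emph{wave map} is a solution $\phi$, with values in the unit sphere $S^{m-1}\subset\R^m$, of
\begin{equation}\label{wm}
\Box\phi=-\phi\,\partial_\alpha\phi^\dagger\partial^\alpha\phi .
\end{equation}
We call a wave map on $[0,T]\times\R^n$ \emph{classical} if it is smooth, and constant outside a compact set. Put $\phi[t]:=(\phi(t),\partial_t\phi(t))$. Initial data always satisfy $|\phi(0)|=1$ and $\phi(0)^\dagger\partial_t\phi(0)=0$. The statement $\phi(t)\in H^s$ means that $\phi(t)-e\in H^s$ for a fixed $e\in S^{m-1}$.

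The scale-invariant regularity for \eqref{wm} is $s=n/2$. Local well-posedness for $s>n/2$ is due to Klainerman, Machedon and Selberg \cite{KM,KS1,KS2}, and Tataru \cite{Tataru} treated small data in the Besov space $\dot B^{n/2}_{2,1}$. Our purpose is to give a simpler proof of the following theorem of Tao \cite{Tao1}.

\begin{theorem}\label{main}
There is an $\eps=\eps(n,m)>0$ with the following property. Let $s>n/2$, and let $\phi[0]\in H^s\times H^{s-1}$ satisfy
\begin{equation}\label{small}
\|\phi[0]\|_{\dot H^{n/2}\times\dot H^{n/2-1}}<\eps .
\end{equation}
Then the solution of \eqref{wm} with this data exists in $H^s\times H^{s-1}$ for all time, and it is smooth if the data is smooth. Moreover,
\begin{equation}\label{bound}
\sup_t\|\phi[t]\|_{\dot H^\sigma\times\dot H^{\sigma-1}}\lesssim\|\phi[0]\|_{\dot H^\sigma\times\dot H^{\sigma-1}}
\qquad\text{whenever }|\sigma-n/2|\leq 1/2 .
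\end{equation}
\end{theorem}

The known proofs remove the worst part of the non-linearity by a change of frame. Tao builds an approximately orthogonal frame by induction on frequency, and estimates it in several norms, up to second derivatives. Klainerman and Rodnianski \cite{KR} adapted this construction to other targets, and Tao \cite{Tao2} to lower dimensions.

The shortest earlier proof that we know of is that of Shatah and Struwe \cite{SS}; see also Nahmod, Stefanov and Uhlenbeck \cite{NSU}, and Reyes Farina and Schikorra \cite{RS}. It uses a Coulomb frame, in the tradition of \cite{Uhlenbeck,Helein}. One solves a non-linear elliptic problem for the frame, proves elliptic estimates for it up to order $n/2$, and compares Sobolev norms computed in the frame with the original ones. The argument is then closed with Strichartz estimates in Lorentz spaces.

None of these steps is needed here. Our frames solve a linear ODE, are exactly orthogonal, and exist without any smallness assumption. We estimate only their first derivatives, and we do so by the fundamental theorem of calculus. We use them only in Lebesgue norms, which they leave unchanged. Besides textbook harmonic analysis we quote two results, both of which are also quoted in \cite{Tao1}: the endpoint Strichartz estimate for free waves, and the sub-critical local theory. We do not recover the further results of \cite{SS}, namely the case $n=4$, general targets, and uniqueness at the critical regularity.

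Let us describe the idea informally. The antisymmetric matrices
\begin{equation}\label{current}
A_\alpha:=\partial_\alpha\phi\,\phi^\dagger-\phi\,\partial_\alpha\phi^\dagger
\end{equation}
obey the well-known closed system (see \cite{Pohlmeyer,Shatah}, and compare \cite{KR})
\begin{equation}\label{system}
\partial^\alpha A_\alpha=0,\qquad \partial_\alpha A_\beta-\partial_\beta A_\alpha=2[A_\alpha,A_\beta].
\end{equation}
Applying $\partial^\alpha$ to the second equation gives
\begin{equation}\label{wave}
\Box A_\beta=2[A^\alpha,\partial_\alpha A_\beta].
\end{equation}
Up to harmless errors, a dyadic piece of $A$ therefore solves a covariant wave equation, whose connection is the low frequency part of $A$. This connection could be treated as a perturbation if it were small in $L^1_tL^\infty_x$. We have no such bound, but by \eqref{system} its curvature $F$ is quadratic in $A$. Up to this point we are following the strategy of \cite{Tao1,KR}.

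Now choose a unit vector $\omega$, and use the frame which is parallel along all lines with direction $\omega$ (an axial gauge). In this frame the connection is bounded by
\[
\int_0^\infty|F(t,x+\rho\omega)|\,d\rho .
\]
For fixed $\omega$ we cannot control the supremum of this in $x$. But for fixed $x$ its mean square in $\omega$ is easily controlled using polar co-ordinates, and the resulting bound does lie in $L^1_tL^\infty_x$. Since the size of the solution is the same in every frame, we may apply the free Strichartz estimate in each frame separately and then average over $\omega$.

Gauges defined by transport along rays are classical. Tao and Tian \cite{TT} average radial gauges in their work on Yang--Mills fields; in the non-abelian case this requires an inductive construction. Rodnianski and Tao \cite{RT} prove covariant Strichartz estimates with a parametrix whose gauge depends on the direction of the frequency. The step which appears to be new here is to average the estimates rather than the gauges, so that no single good gauge has to be constructed.

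\section{Littlewood--Paley theory and Strichartz estimates}

Let $\chi$ be a smooth radial function which is $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Let $P_{\leq k}$ be the spatial Fourier multiplier with symbol $\chi(2^{-k}\xi)$, and let $P_k:=P_{\leq k}-P_{\leq k-1}$. We use Bernstein's inequalities freely. Matrices carry the Hilbert--Schmidt norm. Set
\[
r:=\frac{2(n-1)}{n-3},\qquad \gamma:=\frac1{r'}=\frac12+\frac1{n-1}<1 .
\]
The hypothesis $n\geq5$ says that $r\leq n-1$. On a slab $[0,T]\times\R^n$ we use the spaces
\[
S:=L^\infty_tL^2_x\cap L^2_tL^r_x,\qquad N:=L^1_tL^2_x+L^2_tL^{r'}_x .
\]
No implicit constant will depend on $T$.

Writing the projections as convolutions, and using H\"older's inequality and the bound $\|f(\cdot-z)-f\|_p\leq|z|\|\nabla f\|_p$, one obtains the standard estimates
\begin{align}
\|f-P_{\leq K}f\|_p&\lesssim2^{-K}\|\nabla f\|_p,\label{tail}\\
\|P_0(fg)-fP_0g\|_{r'}&\lesssim\|\nabla f\|_{n-1}\|g\|_2 .\label{comm}
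\end{align}
The same proof gives \eqref{tail} for $f$ with values in a Hilbert space. To pass between $\phi$ and $A$ we need the Sobolev product laws
\begin{align}
\|fg\|_{\dot H^{\tau-1}}&\lesssim\|f\|_{\dot H^{n/2-1}}\|g\|_{\dot H^\tau},&&1\leq\tau\leq\tfrac{n-1}2,\label{prod1}\\
\|fg\|_{\dot H^\tau}&\lesssim(\|f\|_\infty+\|\nabla f\|_{\dot H^{n/2-1}})\|g\|_{\dot H^\tau},&&0\leq\tau\leq\tfrac{n-1}2.\label{prod2}
\end{align}
For \eqref{prod1} see \cite[Corollary 2.55]{BCD}; the constant is uniform in $\tau$ by interpolation. The bound \eqref{prod2} is trivial for $\tau=0$. It passes from $\tau-1$ to $\tau$ by the Leibniz rule and \eqref{prod1}, and interpolation supplies the range $0<\tau<1$.

The operator $e^{-it|\nabla|}P_{\leq K+1}^2$ maps $L^1$ to $L^\infty$ with norm $O_K(|t|^{-(n-1)/2})$. The theorem of Keel and Tao \cite[Theorem 1.2]{KT} therefore gives the following.

\begin{theorem}[Endpoint Strichartz estimate]\label{strich}
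If $z$ has spatial Fourier support in $|\xi|\leq2^{K+1}$, then
$\|z\|_S\lesssim_K\|z(0)\|_2+\|(\partial_t+i|\nabla|)z\|_N$.
\end{theorem}

We use this in div-curl form, so that a change of frame will cost only one derivative of the frame. For $q=(q_0,\dots,q_n)$ let
\[
\LL q:=\bigl(\partial^\alpha q_\alpha,\ (\partial_\alpha q_\beta-\partial_\beta q_\alpha)_{\alpha,\beta}\bigr).
\]

\begin{lemma}\label{divcurl}
If $q$ is real, smooth, and Schwartz in $x$, then
\[
\|P_{\leq K}q\|_S\lesssim_K\|q(0)\|_2+\|\LL q\|_N .
\]
\end{lemma}

\begin{proof}
Write $\LL q=(g,g_{\alpha\beta})$, and let $R_a:=|\nabla|^{-1}\partial_a$ be the Riesz transforms. Since $R_l\partial_l=-|\nabla|$ and $R_a\partial_l=R_l\partial_a$, we have
\begin{align*}
(\partial_t+i|\nabla|)(q_0+iR_lq_l)&=-g+iR_lg_{0l},\\
(\partial_t+i|\nabla|)(q_a+iR_aq_0)&=g_{0a}-iR_ag+iR_lg_{al}.
\end{align*}
The $R_a$ are bounded on $L^2$ and on $N$. Apply $P_{\leq K}$, use Theorem \ref{strich}, and take real parts.
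\end{proof}

\section{The main proposition}

Theorem \ref{main} is a consequence of the following a priori estimate.

\begin{proposition}[Main Proposition]\label{mainprop}
If $\eps$ is small enough, then every classical wave map on $[0,T]\times\R^n$ which obeys \eqref{small} also obeys \eqref{bound} on $[0,T]$.
\end{proposition}

To deduce the theorem we recall the local theory (\cite{KS1,KS2}; see \cite[Theorem 2]{Selberg} for the formulation). If $s>n/2$, data in $H^s\times H^{s-1}$ determines a maximal solution with $\phi[\cdot]\in C([0,T_*);H^s\times H^{s-1})$, and the following hold.
\begin{itemize}
\item[(i)] If $T_*<\infty$, then $\phi[t]$ is unbounded in $H^s\times H^{s-1}$.
\item[(ii)] If $T<T_*$, then the solutions with nearby data exist on $[0,T]$, and depend continuously on the data in $C([0,T];H^s\times H^{s-1})$.
\item[(iii)] Any additional Sobolev regularity of the data persists on $[0,T_*)$.
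\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal it suffices to consider $t\geq0$. Fix $\sigma$ for which the right-hand side of \eqref{bound} is finite. By (iii) we may assume $\sigma\leq s\leq(n+1)/2$.

Approximate $(\phi(0)-e,\partial_t\phi(0))$ in $H^s\times H^{s-1}$ by test functions. Then normalize the position to have length one, and project the velocity to the tangent space. Since $s>n/2$, the resulting data still converge to $\phi[0]$. For any $T<T_*$, the corresponding solutions eventually exist on $[0,T]$ and converge to $\phi$. They are classical wave maps, by (iii), finite speed of propagation, and the fact that $|\phi|^2-1$ solves a linear wave equation with zero data.

Proposition \ref{mainprop} and conservation of energy now pass to the limit. Thus \eqref{bound} holds on $[0,T_*)$ for both exponents $\sigma$ and $s$, and $\|\partial\phi(t)\|_2$ is constant. In particular $\|\phi(t)-e\|_2$ grows at most linearly, so $T_*=\infty$ by (i).

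If the data is smooth, we can choose the approximations to agree with it on balls which exhaust $\R^n$. By finite speed of propagation the approximating solutions are then eventually equal to one another on each compact set, so $\phi$ is smooth.
\end{proof}

Let $\phi$ be a classical wave map, and define $A$ by \eqref{current}. Since $|\phi|=1$ and $\phi^\dagger\partial_\alpha\phi=0$, we have $\partial_\alpha\phi=A_\alpha\phi$ and
\[
[A_\alpha,A_\beta]=\partial_\beta\phi\,\partial_\alpha\phi^\dagger-\partial_\alpha\phi\,\partial_\beta\phi^\dagger=\tfrac12(\partial_\alpha A_\beta-\partial_\beta A_\alpha).
\]
Also $\partial^\alpha A_\alpha=\Box\phi\,\phi^\dagger-\phi\,\Box\phi^\dagger=0$ by \eqref{wm}. This proves \eqref{system}, and hence \eqref{wave}. We measure $A$ on $[0,T]\times\R^n$ by
\[
b_k:=\|\partial P_kA\|_{L^\infty_tL^2_x}+2^{-\gamma k}\|\partial P_kA\|_{L^2_tL^r_x},
\qquad
M_\sigma(T):=\bigl\|2^{(\sigma-2)k}b_k\bigr\|_{\ell^2(\Z)} .
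\]

\begin{proposition}[Reduced Main Proposition]\label{reduced}
Let $A_\alpha$ be smooth, compactly supported, antisymmetric matrix fields solving \eqref{system} on $[0,T]\times\R^n$. If $M_{n/2}(T)\leq\delta$ and $\delta$ is small enough, then for all $k\in\Z$
\begin{equation}\label{recursion}
b_k\lesssim\|\partial P_kA(0)\|_2+\delta\sum_{j\geq-2}2^{-\gamma j}b_{k+j}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Note that $2\leq\sigma\leq(n+1)/2$. By \eqref{prod2} and \eqref{small} we have $\|A(0)\|_{\dot H^{\sigma-1}}\lesssim\|\partial\phi(0)\|_{\dot H^{\sigma-1}}$. The system \eqref{system} expresses $\partial_tA$ in terms of $\nabla A$ and $[A,A]$, so \eqref{prod1} gives
\begin{equation}\label{data}
M_\sigma(0)\sim\|\partial A(0)\|_{\dot H^{\sigma-2}}\lesssim\|\partial\phi(0)\|_{\dot H^{\sigma-1}} .
\end{equation}
In particular $M_{n/2}(0)\lesssim\eps$. Since $A$ is smooth and compactly supported, $b_k$ is $O_{A,T}(2^{nk/2})$ as $k\to-\infty$ and decays faster than any power of $2^{-k}$ as $k\to+\infty$. Hence $M_\sigma(T')$ is finite and continuous in $T'\in[0,T]$.

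Suppose that $M_{n/2}(T')\leq\delta$. Multiply \eqref{recursion}, on $[0,T']$, by $2^{(\sigma-2)k}$ and take $\ell^2$ norms. As $\sum_{j\geq-2}2^{-(\gamma+\sigma-2)j}\lesssim1$, we get $M_\sigma(T')\lesssim M_\sigma(0)+\delta M_\sigma(T')$. For a fixed small $\delta$ this means
\begin{equation}\label{M}
M_\sigma(T')\lesssim M_\sigma(0).
\end{equation}
If $\eps\ll\delta$, the case $\sigma=n/2$ improves the hypothesis to $M_{n/2}(T')\leq\delta/2$. By continuity, \eqref{M} therefore holds with $T'=T$.

Finally, $\partial_\alpha\phi=A_\alpha\phi$ and \eqref{prod2} give
\[
\|\partial\phi(t)\|_{\dot H^{\sigma-1}}\lesssim\bigl(1+\|\partial\phi(t)\|_{\dot H^{n/2-1}}\bigr)M_\sigma(T).
\]
Taking $\sigma=n/2$ and using $M_{n/2}(T)\lesssim\eps$, we see that the bracket is $O(1)$. Now \eqref{bound} follows from \eqref{M} and \eqref{data}.
\end{proof}

It remains to prove Proposition \ref{reduced}. Section \ref{lin-sec} derives a covariant equation for one dyadic piece of $A$, Section \ref{curv-sec} estimates the curvature, Section \ref{ray-sec} defines the frames, and Section \ref{end-sec} carries out the averaging.

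\section{Linearization}\label{lin-sec}

Let $A$ be as in Proposition \ref{reduced}. Replacing $A$ by $2^{-k}A(2^{-k}t,2^{-k}x)$ and $T$ by $2^kT$ preserves the hypotheses, and replaces $b_j$ by $2^{(n/2-2)k}b_{k+j}$. So it suffices to prove \eqref{recursion} for $k=0$.

Put $c_k:=2^{(n/2-2)k}b_k$, so that $\|c\|_{\ell^2}\leq\delta$. Since $r\leq n-1$ and $\gamma+n/r=(n-1)/2$, Bernstein's inequality gives
\begin{equation}\label{pieces}
\|\partial P_kA\|_{L^2_tL^{n-1}_x}\lesssim2^{(1-\gamma)k}c_k,\qquad
\|P_kA\|_{L^2_tL^\infty_x}\lesssim2^{k/2}c_k .
\end{equation}
Let $\tilde A:=P_{\leq-3}A$. Summing \eqref{pieces}, and using the embedding $\dot H^{n/2-1}\subset L^n$, we obtain
\begin{gather}
\|\partial P_{\leq k}A\|_{L^2_tL^{n-1}_x}\lesssim2^{(1-\gamma)k}\delta,\qquad\|\tilde A\|_{L^2_tL^\infty_x}\lesssim\delta,\label{low}\\
\|\tilde A\|_{L^\infty_tL^\infty_x}\lesssim\|A\|_{L^\infty_tL^n_x}\lesssim\delta.\label{sup}
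\end{gather}
Let $D_\alpha:=\partial_\alpha-[\tilde A_\alpha,\,\cdot\,]$, and let $\LL_D$ be the operator $\LL$ with $\partial$ replaced by $D$. Fix an index $\mu$, and set
\[
\psi:=P_0A_\mu,\qquad q_\alpha:=D_\alpha\psi .
\]

\begin{proposition}\label{linear}
We have $\|\LL_Dq\|_N\lesssim\delta\sum_{j\geq-2}2^{-\gamma j}b_j$.
\end{proposition}

\begin{proof}
Expanding $D^\alpha D_\alpha\psi$ and $[D_\alpha,D_\beta]\psi$, and using \eqref{wave}, we find
\[
|\LL_Dq|\lesssim|E|+|\partial\tilde A||\psi|+|\tilde A|^2|\psi|,
\qquad
E:=P_0[A^\alpha,\partial_\alpha A_\mu]-[\tilde A^\alpha,\partial_\alpha\psi].
\]
We have $\|\psi\|_{L^\infty_tL^2_x}\lesssim b_0$. By \eqref{low}, the last two terms are thus $O(\delta b_0)$ in $L^2_tL^{r'}_x$ and in $L^1_tL^2_x$ respectively.

Let $\Psi:=\sum_{|j|\leq2}P_jA_\mu$, so that $P_0\Psi=\psi$. Inspecting Fourier supports, we have
\[
E=\bigl(P_0[\tilde A^\alpha,\partial_\alpha\Psi]-[\tilde A^\alpha,P_0\partial_\alpha\Psi]\bigr)
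+\sum_{j\geq-2}P_0[P_jA^\alpha,\partial_\alpha P_{\leq j+4}A_\mu].
\]
By \eqref{comm} and \eqref{low}, the first term is $O(\delta\sum_{|j|\leq2}b_j)$ in $L^2_tL^{r'}_x$. In the same norm the $j$th summand is
\[
\lesssim\|P_jA\|_{L^\infty_tL^2_x}\|\partial P_{\leq j+4}A\|_{L^2_tL^{n-1}_x}\lesssim2^{-j}b_j\cdot2^{(1-\gamma)j}\delta .\qedhere
\]
\end{proof}

\section{The curvature of the connection}\label{curv-sec}

By \eqref{system}, the curvature of $\tilde A$ is
\begin{equation}\label{F}
F_{\alpha\beta}:=\partial_\alpha\tilde A_\beta-\partial_\beta\tilde A_\alpha-[\tilde A_\alpha,\tilde A_\beta]
=2P_{\leq-3}[A_\alpha,A_\beta]-[\tilde A_\alpha,\tilde A_\beta].
\end{equation}
For a quantity $h$ depending on $\omega\in S^{n-1}$, write $\av h:=(\int|h|^2\,d\omega)^{1/2}$, where $d\omega$ has total mass one. For $f$ on $\R^n$ define the norm
\[
\|f\|_X:=\sup_x\Bigl\langle\int_0^\infty|f(x+\rho\omega)|\,d\rho\Bigr\rangle .
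\]
It plays the role that the Lorentz norm $L^{n,1}$ has in \cite{SS}.

\begin{proposition}\label{curv}
We have $\|F\|_{L^1_tX}+\|F\|_{L^\infty_tX}\lesssim\delta^2$.
\end{proposition}

\begin{proof}
Let $2\leq p<n$ and $R>0$. Splitting the integral at $\rho=R$ and using H\"older's inequality, we get
\[
\int_0^\infty|f(x+\rho\omega)|\,d\rho\lesssim_p R\|f\|_\infty+R^{1-n/p}\Bigl(\int_0^\infty|f(x+\rho\omega)|^p\rho^{n-1}\,d\rho\Bigr)^{1/p}.
\]
Take the $L^p_\omega$ norm, which dominates the $L^2_\omega$ norm, and choose $R=2^{-k}$. Polar co-ordinates and Bernstein's inequality give
\begin{equation}\label{X}
\|f\|_X\lesssim_p2^{(n/p-1)k}\|f\|_p\qquad\text{if $\hat f$ is supported in $|\xi|\lesssim2^k$.}
\end{equation}
With $p=n/2$ and $k=0$, this and \eqref{F}, \eqref{sup} give $\|F(t)\|_X\lesssim\|A(t)\|_n^2\lesssim\delta^2$.

For the other bound, insert $A=\sum_kP_kA$ into both factors on the right of \eqref{F}. A term with factors $P_jA$ and $P_kA$, where $j\leq k$, has frequency $\lesssim2^k$. By \eqref{pieces} its $L^1_tL^{n-1}_x$ norm is
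\[
\lesssim\|P_jA\|_{L^2_tL^\infty_x}\|P_kA\|_{L^2_tL^{n-1}_x}\lesssim2^{j/2}2^{-\gamma k}c_jc_k .
\]
Apply \eqref{X} with $p=n-1$, for which $n/p-1=\gamma-1/2$. Young's inequality then gives
\[
\|F\|_{L^1_tX}\lesssim\sum_{j\leq k}2^{(j-k)/2}c_jc_k\lesssim\delta^2 .\qedhere
\]
\end{proof}

\section{Parallel transport along rays}\label{ray-sec}

For each $\omega\in S^{n-1}$, let $U=U_\omega(t,x)$ be the matrix solving the linear ODE
\[
\omega^l(\partial_l-\tilde A_l)U=0,\qquad\lim_{\rho\to+\infty}U(t,x+\rho\omega)=I .
\]
Equivalently, $U(t,x)=I-\int_0^\infty(\omega^l\tilde A_lU)(t,x+\rho\omega)\,d\rho$. Since $\tilde A$ is smooth and Schwartz in $x$, the Picard series for this equation converges and may be differentiated term by term. Hence $U$ is continuous in $\omega$, all its derivatives in $(t,x)$ are bounded, and $\partial U(t,x+\rho\omega)\to0$ as $\rho\to+\infty$.

Since $\tilde A$ is antisymmetric, any matrix field $W$ satisfies
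\begin{equation}\label{transport}
\omega^l\partial_l(U^\dagger W)=U^\dagger\omega^l(\partial_l-\tilde A_l)W .
\end{equation}
Taking $W=U$ shows that $U$ is orthogonal. The connection in the frame $U$ is given by the antisymmetric matrices
\[
B_\alpha:=U^\dagger(\partial_\alpha-\tilde A_\alpha)U .
\]
Indeed, $\partial_\alpha U=\tilde A_\alpha U+UB_\alpha$, so the Leibniz rule gives
\begin{equation}\label{gauge}
\partial_\alpha(U^\dagger WU)=U^\dagger(D_\alpha W)U-[B_\alpha,U^\dagger WU].
\end{equation}

\begin{proposition}\label{frame}
For all $t,x$ we have $\av{B(t,x)}\lesssim\|F(t)\|_X$.
\end{proposition}

\begin{proof}
Take $W=(\partial_\alpha-\tilde A_\alpha)U$ in \eqref{transport}. As $[\partial_l-\tilde A_l,\partial_\alpha-\tilde A_\alpha]=-F_{l\alpha}$, the ODE for $U$ gives
\[
\omega^l\partial_lB_\alpha=-\omega^lU^\dagger F_{l\alpha}U .
\]
Since $B(t,x+\rho\omega)\to0$ as $\rho\to+\infty$, integration yields $|B(t,x)|\lesssim\int_0^\infty|F(t,x+\rho\omega)|\,d\rho$.
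\end{proof}

\section{Averaging over directions}\label{end-sec}

We now finish the proof of Proposition \ref{reduced} by showing that
\begin{equation}\label{cov}
\|q\|_S\lesssim\|q(0)\|_2+\|\LL_Dq\|_N .
\end{equation}
Let $y_\alpha:=U^\dagger q_\alpha U$. This depends on $\omega$ and is Schwartz in $x$, and $|y|=|q|$ for every $\omega$. Hence, for any integer $K$,
\begin{equation}\label{split}
\|q\|_S=\|\av y\|_S\leq\|\av{y-P_{\leq K}y}\|_S+\|\av{P_{\leq K}y}\|_S .
\end{equation}

We begin with the high frequencies. By \eqref{gauge}, \eqref{sup}, and Propositions \ref{frame} and \ref{curv},
\[
\av{\nabla y}\lesssim|\nabla q|+(|\tilde A|+\av B)|q|\lesssim|\nabla q|+|q| .
\]
Since $q$ has Fourier support in $|\xi|\leq4$, we have $\|\nabla q\|_S\lesssim\|q\|_S$. So \eqref{tail}, applied to $L^2_\omega$-valued functions, gives
\begin{equation}\label{high}
\|\av{y-P_{\leq K}y}\|_S\lesssim2^{-K}\|q\|_S .
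\end{equation}

We turn to the low frequencies. By \eqref{gauge} we have $|\LL y|\lesssim|\LL_Dq|+|B||q|$. For each fixed $\omega$, Lemma \ref{divcurl} applied to the matrix entries of $y$ gives
\[
\|P_{\leq K}y\|_S\lesssim_K\|q(0)\|_2+\|\LL_Dq\|_N+\bigl\||B||q|\bigr\|_{L^1_tL^2_x}.
\]
Take the $L^2_\omega$ norm of both sides. The exponents in $S$ are at least $2$, and those in $L^1_tL^2_x$ are at most $2$. So Minkowski's inequality moves the average inside on both sides:
\begin{gather*}
\|\av{P_{\leq K}y}\|_S\lesssim\bigl\langle\|P_{\leq K}y\|_S\bigr\rangle,\\
\Bigl\langle\bigl\||B||q|\bigr\|_{L^1_tL^2_x}\Bigr\rangle\leq\bigl\|\av B\,|q|\bigr\|_{L^1_tL^2_x}\lesssim\|F\|_{L^1_tX}\|q\|_{L^\infty_tL^2_x}\lesssim\delta^2\|q\|_S .
\end{gather*}
The last two steps use Propositions \ref{frame} and \ref{curv}. Combining these bounds with \eqref{split} and \eqref{high}, we arrive at
\[
\|q\|_S\leq(C2^{-K}+C_K\delta^2)\|q\|_S+C_K\bigl(\|q(0)\|_2+\|\LL_Dq\|_N\bigr).
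\]
The left-hand side is finite. Choosing first $K$ large and then $\delta$ small, we obtain \eqref{cov}.

Finally, $|q-\partial\psi|\lesssim\delta|\psi|$ by \eqref{sup}, and $\|\psi(t)\|_p\lesssim\|\nabla\psi(t)\|_p$ because $\psi$ has frequency $\sim1$. For small $\delta$ we thus have $\|q(t)\|_p\sim\|\partial\psi(t)\|_p$ for $p=2,r$. Therefore \eqref{cov} and Proposition \ref{linear} give
\[
\|\partial P_0A_\mu\|_S\lesssim\|\partial P_0A_\mu(0)\|_2+\delta\sum_{j\geq-2}2^{-\gamma j}b_j .
\]
Summing over $\mu$ gives \eqref{recursion} for $k=0$. This proves Proposition \ref{reduced}, and with it Theorem \ref{main}. \qed

\end{document}
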